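\documentclass{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{Th}{Theorem}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lm}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}{Remark}

\numberwithin{paragraph}{section}

\newcommand{\Sinf}{\mathfrak{S}_\infty}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sign}{sign}

\title{\bf A short proof of the classification of invariant states
on the wreath product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma$ be a separable topological group and let $\Sinf$ be the
group of finitary permutations of $\mathbb{N}$. Dudko and Nessonov
proved that every indecomposable state on $\Gamma\wr\Sinf$ which is
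invariant under conjugation by $\Sinf$ comes from a self-adjoint trace
class operator and a unitary representation of $\Gamma$. We give a short
proof of this theorem. The spectral analysis of the asymptotic
transposition $T$ is replaced by two properties of the one-site state
$\omega$: it satisfies $\omega(aTb)=\omega(bTa)$, and it takes integer
values on the positive solutions of $xTx=\pm x$. We assume only textbook
facts on von Neumann algebras. In particular, Thoma's theorem is obtained
as a special case and is not used.
\end{abstract}

\section{Introduction}

\paragraph{The group and its central states.}
Let $\Gamma$ be a separable topological group with identity $e$. Write
$\Gamma^\infty_e=\bigcup_n\Gamma^n$ for the group of sequences
$\gamma=(\gamma_1,\gamma_2,\ldots)$ with almost all terms equal to $e$,
taken with the inductive limit topology, and put
$\Sinf=\bigcup_n\mathfrak{S}_n$. The wreath product $G=\Gamma\wr\Sinf$
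consists of the products $s\gamma$, where $s\in\Sinf$,
$\gamma\in\Gamma^\infty_e$ and
\[
s\gamma s^{-1}=(\gamma_{s^{-1}(1)},\gamma_{s^{-1}(2)},\ldots).
\]
Put $\supp(s\gamma)=\{i: s(i)\neq i\text{ or }\gamma_i\neq e\}$. The
symbol $(i_1\;i_2\;\ldots\;i_k)$ means the cycle
$i_1\mapsto i_2\mapsto\cdots\mapsto i_k\mapsto i_1$, and
$\sigma_k=(1\;2\;\ldots\;k)$. Products over the cycles of
$s\in\mathfrak{S}_n$ always include the cycles of length one in
$\{1,\ldots,n\}$.

\begin{Def}
A {\it state} on $G$ is a continuous positive definite function $\varphi$
with value $1$ at the identity. It is {\it $\Sinf$-central} if
$\varphi(sgs^{-1})=\varphi(g)$ for all $s\in\Sinf$, $g\in G$, and
{\it indecomposable} if its GNS-representation generates a factor.
\end{Def}

\paragraph{Earlier work and the aim of the paper.}
For trivial $\Gamma$ the indecomposable $\Sinf$-central states are the
characters found by Thoma \cite{Thoma}. Okounkov \cite{Ok1}, \cite{Ok2}
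derived Thoma's theorem from the spectral properties of Olshanski's weak
limits of transpositions \cite{Ol}; an operator algebraic treatment is
given by Gohm and K\"ostler \cite{GK}. Dudko and Nessonov carried
Okounkov's method over to the characters of $G$ in \cite{DN07}, and then
to all indecomposable $\Sinf$-central states in \cite[Theorem 18]{DN}.
They have since applied it to the symmetric inverse semigroup
\cite{DN25}. Our aim is a short proof of \cite[Theorem 18]{DN}, for which
we know of no earlier proof besides the original one.

Our starting point is that of \cite{DN}. The states $\psi_A^\rho$ of
section \ref{sec:examples} are constructed there, and Lemmas
\ref{mult}, \ref{asym}, \ref{cycle} below, which we reprove, correspond
to statements 7 and 19--23 of that paper. From this point on, the
original proof goes through eleven further statements (24--34). It shows
that the spectrum of the limit transposition is discrete, proves
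integrality on each eigenspace, separates the positive, negative and zero
parts of the spectrum, compares the integers belonging to different
eigenvalues, and ends with a computation in matrix units.

We replace all these steps by two observations.
\begin{itemize}
\item The integrality argument does not need eigenspaces. It applies to
every positive solution of $xTx=\pm x$ (Lemma \ref{integer}), and in this
form it produces minimal projections with no prior knowledge of the
spectrum of $T$.
\item On a type ${\rm I}$ factor where $T\neq0$, the identity
$\omega(aTb)=\omega(bTa)$ says that the density operator of $\omega$ is a
scalar multiple of $T$ (Proposition \ref{structure}). This gives at once
the trace class property, the constancy of sign, the equality of
multiplicities and the formula for the state.
\end{itemize}
The idea of getting an integer from the positivity of the antisymmetrizer
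is not new. We take it from \cite{Ok2} and \cite[Lemma 28]{DN}, where it
is also credited to Kerov, Olshanski and Vershik; it occurs earlier in
the work of Doplicher, Haag and Roberts \cite{DHR}. Instances of the
identity $\omega(aTb)=\omega(bTa)$ are implicit in the proofs of
statements 27, 29, 31 and 32 of \cite{DN}.

The rest of this section contains the standard tools. Section
\ref{sec:examples} defines the states $\psi_A^\rho$ and computes their
values. Section \ref{sec:main} proves that there are no others (Theorem
\ref{main}).

\paragraph{The facts on von Neumann algebras.}
We write $[S]$ for the closed linear span of a set $S$ of vectors, and
$\Tr$ for the ordinary operator trace. Besides the spectral and double
commutant theorems and the weak compactness of operator balls, we use the
following facts \cite[Chapters 5--7]{KR}.
\begin{itemize}
\item[(F1)] The restriction of a von Neumann algebra to a closed
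invariant subspace is a von Neumann algebra.
\item[(F2)] The central support $z$ of a minimal projection of a von
Neumann algebra $\mathfrak{B}$ is a minimal central projection, and there
is a normal $*$-isomorphism of $\mathfrak{B}z$ onto the algebra
$\mathcal{B}(V)$ of all bounded operators on some Hilbert space $V$.
\item[(F3)] Every normal positive functional on $\mathcal{B}(V)$ has the
form $b\mapsto\Tr(Db)$ with a trace class operator $D\geq0$.
\end{itemize}

\paragraph{The multiplicativity.}\label{par:mult}
Let $\varphi$ be an $\Sinf$-central state, with GNS-representation $\pi$
and cyclic vector $\xi$. Put $\MM=\pi(G)''$ and $\Phi(X)=(X\xi,\xi)$. By
linearity and weak continuity,
\begin{equation}\label{inv}
\Phi\big(\pi(s)X\pi(s)^*\big)=\Phi(X)\qquad(X\in\MM,\ s\in\Sinf).
\end{equation}
For a finite set $F\subset\mathbb{N}$ consider the von Neumann algebra
\[
\MM_F=\{X\in\MM: X\pi(g)=\pi(g)X\text{ whenever }
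F\cap\supp g=\emptyset\}.
\]
It increases with $F$ and contains $\pi(g)$ if $\supp g\subset F$. Also
$\pi(s)\MM_F\pi(s)^*=\MM_{s(F)}$. The next lemma is the usual cluster
property of factor states (cf.\ \cite{Powers}).

\begin{Lm}\label{mult}
If $\varphi$ is indecomposable and $E,F$ are disjoint finite sets, then
$\Phi(XY)=\Phi(X)\Phi(Y)$ for all $X\in\MM_E$ and $Y\in\MM_F$.
\end{Lm}
\begin{proof}
Choose $s_n\in\Sinf$ which fixes $E$ pointwise and maps $F$ into
$\{i:i>n\}$. Put $Y_n=\pi(s_n)Y\pi(s_n)^*$. By (\ref{inv}),
$\Phi(Y_n)=\Phi(Y)$ and $\Phi(XY_n)=\Phi(XY)$. Each $\pi(g)$ commutes
with $Y_n$ for large $n$. Hence a weak cluster point of the bounded
sequence $Y_n$ is central in the factor $\MM$, and so it is the scalar
$\Phi(Y)$. Passing to this cluster point in $\Phi(XY_n)=\Phi(XY)$ proves
the lemma.
\end{proof}

\section{Examples of central states}\label{sec:examples}

\paragraph{The parameters.}\label{par:param}
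Let $\rho$ be a continuous unitary representation of $\Gamma$ in a
Hilbert space $\HH$, and let $A$ be a self-adjoint trace class operator
on $\HH$ with $\delta=1-\Tr|A|\geq0$. Let $\HH_+$ (respectively $\HH_-$)
be the smallest closed subspace which is invariant under $A$ and
$\rho(\Gamma)$ and contains the eigenvectors of $A$ with positive
(respectively negative) eigenvalues. Put $\HH_{reg}=(\HH_++\HH_-)^\perp$;
this subspace lies in ${\rm Ker}\,A$. The conditions imposed in \cite{DN}
are as follows.
\begin{itemize}
\item[(1)] If $\delta=0$, then $\HH_{reg}=0$.
\item[(2)] If $\delta>0$, then $\dim\HH_{reg}=\infty$.
\item[(3)] $\HH_+\perp\HH_-$.
\item[(4)] If $\delta>0$, then the commutant of $\rho(\Gamma)$ on
$\HH_{reg}$ contains an ${\rm I}_\infty$-factor with matrix units
$\mathfrak{e}'_{kl}$ $(k,l\in\mathbb{N})$, and there is a unit vector
$\hat\xi$ with $[\rho(\Gamma)\hat\xi]=\mathfrak{e}'_{11}\HH_{reg}$.
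\end{itemize}
The matrix units and the vector $\hat\xi$ are part of the data. Put
$\hat\xi_k=\mathfrak{e}'_{k1}\hat\xi$ if $\delta>0$, and
$\hat\xi=\hat\xi_k=0$ if $\delta=0$. Define states $\psi_k$ on
$\mathcal{B}(\HH)$ by
\[
\psi_k(b)=\Tr(bW_k),\qquad
W_k=|A|+\delta\,(\,\cdot\,,\hat\xi_k)\,\hat\xi_k .
\]

\paragraph{The state $\psi_A^\rho$.}
Call the vectors of $\HH_-$ odd and those of $\HH_+\oplus\HH_{reg}$ even.
Let $J$ be the operator equal to $-1$ on odd vectors and to $1$ on even
ones. It commutes with $\rho(\Gamma)$, $A$ and $W_k$, and $J|A|=A$. The
group $\mathfrak{S}_n$ acts on $\HH^{\otimes n}$ by the rule of signs: if
each $v_i$ is even or odd, then
\[
U(s)(v_1\otimes\cdots\otimes v_n)=
(-1)^r\,v_{s^{-1}(1)}\otimes\cdots\otimes v_{s^{-1}(n)},
\]
where $r$ counts the pairs $i<j$ with $s(i)>s(j)$ and $v_i,v_j$ both odd.
For operators $B_i$ commuting with $J$ we have
\begin{equation}\label{cov}
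U(s)(B_1\otimes\cdots\otimes B_n)U(s)^*=
B_{s^{-1}(1)}\otimes\cdots\otimes B_{s^{-1}(n)}.
\end{equation}
So $s\gamma\mapsto U(s)\bigotimes_i\rho(\gamma_i)$ is a unitary
representation of $\Gamma^n\rtimes\mathfrak{S}_n$. The state
$\psi_A^\rho$ of \cite{DN} is its composition with the product state
$\psi_1\otimes\cdots\otimes\psi_n$:
\[
\psi_A^\rho(s\gamma)=\Tr\Big(U(s)\,\big(\rho(\gamma_1)W_1\otimes\cdots
\otimes\rho(\gamma_n)W_n\big)\Big)
\qquad(s\in\mathfrak{S}_n,\ \gamma\in\Gamma^n).
\]
The right side does not change when $n$ is increased.

\begin{Prop}\label{values}
For $s\in\mathfrak{S}_n$ and $\gamma\in\Gamma^n$,
\begin{equation}\label{psi}
\psi_A^\rho(s\gamma)=\prod_{(i_1\,\ldots\,i_k)}
\psi_1\big(\rho(\gamma_{i_k})\,A\,\rho(\gamma_{i_{k-1}})\,A\cdots
A\,\rho(\gamma_{i_1})\big),
\end{equation}
where the product is over the cycles of $s$.
\end{Prop}
\begin{proof}
Put $B_i=\rho(\gamma_i)W_i$. By (\ref{cov}) we may reorder the tensor
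factors so that each cycle runs through consecutive places. The trace
then splits into a product over the cycles, and the factor of
$(i_1\,\ldots\,i_k)$ is the trace of
$U(\sigma_k)(B_{i_1}\otimes\cdots\otimes B_{i_k})$. Take an orthonormal
basis of $\HH$ consisting of even and odd vectors. The diagonal entry of
this operator at a product $v_1\otimes\cdots\otimes v_k$ of basis vectors
is
\[
\pm(B_{i_1}v_1,v_2)(B_{i_2}v_2,v_3)\cdots(B_{i_k}v_k,v_1).
\]
It vanishes unless $v_1,\ldots,v_k$ are all even or all odd, and the sign
is then $1$ or $(-1)^{k-1}$ respectively. Summation gives
$\Tr(J^{k-1}B_{i_k}\cdots B_{i_1})$.

For $k=1$ this is
$\psi_{i_1}(\rho(\gamma_{i_1}))=\psi_1(\rho(\gamma_{i_1}))$, by condition
(4). Let $k>1$. Then $B_{i_2}B_{i_1}$ vanishes on $\HH_{reg}$, because
$\rho(\Gamma)\hat\xi_{i_1}\perp\hat\xi_{i_2}$. So every $W_i$ may be
replaced by $|A|$, and we get
$\Tr\big(\rho(\gamma_{i_k})A\cdots A\rho(\gamma_{i_1})|A|\big)$. Since
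$A\rho(\gamma_{i_1})\hat\xi=0$, this is the factor in (\ref{psi}).
\end{proof}

\begin{Rem}
Formula (\ref{psi}) shows that $\varphi=\psi_A^\rho$ is $\Sinf$-central
and multiplicative on elements with disjoint supports. It is therefore
indecomposable. Indeed, let $g_n$ be $\Sinf$-conjugates of $g\in G$
supported in $\{i:i>n\}$. Multiplicativity gives
$\pi(g_n)\xi\to\varphi(g)\xi$ weakly. If $Z=Z^*$ is central in $\MM$,
then (\ref{inv}) gives
$\Phi(Z\pi(g))=\Phi(Z\pi(g_n))\to\Phi(Z)\varphi(g)$. Hence
$Z\xi=\Phi(Z)\xi$, and $Z$ is a scalar. This is the converse of Theorem
\ref{main}; it is not used below.
\end{Rem}

\section{The main result}\label{sec:main}

\begin{Th}[Dudko--Nessonov]\label{main}
For every indecomposable $\Sinf$-central state $\varphi$ on
$\Gamma\wr\Sinf$ there are a Hilbert space $\HH$, a self-adjoint trace
class operator $A$ on $\HH$ with $\Tr|A|\leq1$, and a continuous unitary
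representation $\rho$ of $\Gamma$ in $\HH$, satisfying conditions
{\rm(1)--(4)} of paragraph \ref{par:param}, such that
$\varphi=\psi_A^\rho$.
\end{Th}

We fix $\varphi$ and keep the notation of paragraph \ref{par:mult}. We
first show that $\varphi$ obeys a formula of the same shape as
(\ref{psi}), and then identify the terms of the two formulas.

\paragraph{The asymptotic transposition.}

\begin{Lm}\label{asym}
The weak limit $\OO_i=\lim_{k\to\infty}\pi((i\;k))$ exists and is a
self-adjoint contraction in $\MM_{\{i\}}$. If $F$ is finite, $i\in F$ and
$k\notin F$, then
\begin{equation}\label{replace}
\Phi\big(X\pi((i\;k))Y\big)=\Phi(X\OO_iY)\qquad(X,Y\in\MM_F).
\end{equation}
\end{Lm}
\begin{proof}
For distinct $k,l\notin F$ the operator $\pi((k\;l))$ commutes with $X$
and $Y$. By (\ref{inv}), the left side of (\ref{replace}) is therefore
the same for all $k\notin F$. Taking $X,Y\in\pi(G)$ and $F$ large, we see
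that the weak limit exists, since $\xi$ is cyclic. Now (\ref{replace})
follows by letting $k\to\infty$. Finally, $\pi((i\;k))$ is a self-adjoint
unitary, and it commutes with $\pi(g)$ for large $k$ if $i\notin\supp g$.
\end{proof}

Put $\OO=\OO_1$ and $u(t)=\pi((t,e,e,\ldots))$ for $t\in\Gamma$. Let
$\mathfrak{A}\subset\MM_{\{1\}}$ be the von Neumann algebra generated by
$\OO$ and $u(\Gamma)$. For $a\in\mathfrak{A}$ the operator
$a^{(i)}=\pi(s)a\pi(s)^*$ depends only on $i=s(1)$ and lies in
$\MM_{\{i\}}$. Clearly $\OO^{(i)}=\OO_i$. If $j\neq i$, then $\OO_j$ and
$u(t)^{(j)}$ belong to $\{\pi(g):i\notin\supp g\}''$. Hence $a^{(i)}$
commutes with $b^{(j)}$ for all $a,b\in\mathfrak{A}$.

\begin{Lm}\label{cycle}
For $s\in\mathfrak{S}_n$ and $a_1,\ldots,a_n\in\mathfrak{A}$,
\begin{equation}\label{phi}
\Phi\big(\pi(s)\,a_1^{(1)}\cdots a_n^{(n)}\big)=
\prod_{(i_1\,\ldots\,i_k)}
\Phi\big(a_{i_k}\OO\,a_{i_{k-1}}\OO\cdots\OO\,a_{i_1}\big).
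\end{equation}
The product is over the cycles of $s$, each written from any starting
point.
\end{Lm}
\begin{proof}
The operator on the left is the product, over the cycles
$c=(i_1\,\ldots\,i_k)$, of the operators
$\pi(c)a_{i_1}^{(i_1)}\cdots a_{i_k}^{(i_k)}\in\MM_{\{i_1,\ldots,i_k\}}$.
By Lemma \ref{mult} it is enough to treat one cycle. Conjugating by a
permutation that sends each $i_r$ to $r$, we may take it to be
$\sigma_k$. The case $k=1$ is trivial. For $k>1$ we have
$\sigma_k=\sigma_{k-1}\cdot(k-1\;\,k)$, so
\[
\pi(\sigma_k)\,a_1^{(1)}\cdots a_k^{(k)}=
\pi(\sigma_{k-1})\,a_1^{(1)}\cdots a_{k-2}^{(k-2)}\,
a_k^{(k-1)}\,\pi((k-1\;\,k))\,a_{k-1}^{(k-1)}.
\]
By (\ref{replace}) with $F=\{1,\ldots,k-1\}$, the value of $\Phi$ on this
operator is
\[
\Phi\big(\pi(\sigma_{k-1})\,a_1^{(1)}\cdots a_{k-2}^{(k-2)}\,
(a_k\OO a_{k-1})^{(k-1)}\big).
\]
Induction on $k$ completes the proof.
\end{proof}

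\paragraph{Two properties of the asymptotic transposition.}
Put $K=[\mathfrak{A}\xi]$ and let $\mathfrak{B}$ be the restriction of
$\mathfrak{A}$ to $K$. By (F1) it is a von Neumann algebra. It is
generated by $T=\OO|_K$ and the operators $\tau(t)=u(t)|_K$, and $\xi$ is
cyclic for it. Put $\omega(b)=(b\xi,\xi)$ for $b\in\mathfrak{B}$. Writing
the transposition in (\ref{phi}) first as $(1\;2)$ and then as $(2\;1)$,
we obtain the first property:
\begin{equation}\label{exchange}
\omega(aTb)=\omega(bTa)\qquad(a,b\in\mathfrak{B}).
\end{equation}
The second one is the following.

\begin{Lm}\label{integer}
Let $x\in\mathfrak{B}$ be a nonzero positive operator with
$xTx=\varepsilon x$, where $\varepsilon=\pm1$. Then $\omega(x)$ is a
positive integer.
\end{Lm}
\begin{proof}
Put $\nu=\omega(x)\geq0$. If $\nu=0$, then $x\xi=0$, and (\ref{exchange})
gives
\[
\varepsilon\,(xb\xi,b\xi)=\omega(b^*x\,T\,xb)=\omega(xb\,T\,b^*x)=0
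\qquad(b\in\mathfrak{B}).
\]
This forces $x=0$. Hence $\nu>0$.

Choose a positive $a\in\mathfrak{A}$ with $a|_K=x$. The operator
$X=a^{(1)}\cdots a^{(n)}$ is positive and commutes with
$\pi(\mathfrak{S}_n)$. In formula (\ref{phi}) for $\Phi(\pi(s)X)$, a
cycle of length $k$ contributes
$\omega((xT)^{k-1}x)=\varepsilon^{k-1}\nu$. Thus
$\Phi(\pi(s)X)=\varepsilon^{n-\ell(s)}\nu^{\ell(s)}$, where $\ell(s)$ is
the number of cycles of $s\in\mathfrak{S}_n$. The function
$\chi(s)=(-\varepsilon)^{n-\ell(s)}$ is either the sign character or the
trivial one. So $Q=\frac1{n!}\sum_s\chi(s)\pi(s)$ is an orthogonal
projection commuting with $X$, and
\[
0\leq n!\,\Phi(QX)=\sum_{s\in\mathfrak{S}_n}\sign(s)\,\nu^{\ell(s)}
=\nu(\nu-1)\cdots(\nu-n+1).
\]
(The last equality follows by induction: $n$ is either a fixed point or
is inserted into a cycle in one of $n-1$ places.) If $\nu$ were not an
integer, the right side would be negative for $n=\lfloor\nu\rfloor+2$.
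\end{proof}

These two properties determine the structure of $\mathfrak{B}$, $T$ and
$\omega$.

\begin{Prop}\label{structure}
There is an at most countable decomposition
\[
\mathfrak{B}=\mathfrak{B}z_0\oplus\bigoplus_{j\geq1}\mathcal{B}(V_j),
\qquad b=bz_0\oplus\bigoplus_{j\geq1}b_j,
\]
where $z_0$ is a central projection with $Tz_0=0$ and the sum over $j$
may be empty, with the following properties. Each $T_j$ is a nonzero
trace class operator, either $T_j\geq0$ or $T_j\leq0$, and there are
positive integers $m_j$ such that
\begin{equation}\label{omega}
\omega(b)=\omega(bz_0)+\sum_{j\geq1}m_j\Tr\big(b_j|T_j|\big)
\qquad(b\in\mathfrak{B}).
\end{equation}
\end{Prop}
\begin{proof}
{\it The decomposition.} Let $z_j$ be the distinct central supports of
the minimal projections $f\in\mathfrak{B}$ with $Tf\neq0$. By (F2) they
are pairwise orthogonal, and we may identify $\mathfrak{B}z_j$ with
$\mathcal{B}(V_j)$; then $T_j\neq0$. As $\xi$ is cyclic, $\omega(z_j)>0$,
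so there are at most countably many $z_j$. Put $z_0=I-\sum_{j\geq1}z_j$.

Suppose that $Tz_0\neq0$. Then for some $\varepsilon=\pm1$ and $r>0$ the
spectral projection $P\leq z_0$ of $\varepsilon Tz_0$ for the interval
$[r,1]$ is nonzero. Let $h$ be the inverse square root of
$\varepsilon TP$ in $P\mathfrak{B}P$, so that $hTh=\varepsilon P$. For
every nonzero projection $f\leq P$ of $\mathfrak{B}$, the operator
$x=hfh$ is positive and nonzero, and $xTx=\varepsilon x$. By Lemma
\ref{integer}, $d(f)=\omega(hfh)$ is a positive integer. Choose $f$ with
the least $d(f)$. Since $d$ is additive, $f$ is a minimal projection.
Also $Tf\neq0$, because $f\leq P$. So $f\leq z_j$ for some $j\geq1$,
which contradicts $f\leq z_0$. Hence $Tz_0=0$.

{\it The state.} Fix $j\geq1$. By (F3), the restriction of $\omega$ to
$\mathcal{B}(V_j)$ is $\Tr(D\,\cdot\,)$ with a nonzero trace class
operator $D\geq0$. Identity (\ref{exchange}) reads
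$\Tr(DaT_jb)=\Tr(T_jaDb)$ for all $a,b\in\mathcal{B}(V_j)$, that is,
\[
DaT_j=T_jaD\qquad(a\in\mathcal{B}(V_j)).
\]
Fix $w\in V_j$ with $(Dw,w)>0$. Taking $a=(\,\cdot\,,w)v$ and applying
both sides to $w$, we get $(T_jw,w)\,Dv=(Dw,w)\,T_jv$ for all $v\in V_j$.
Thus the nonzero operator $T_j$ is a real multiple of $D$. It follows
that $T_j$ is of trace class, that $T_j=\pm|T_j|$, and that $D=m_j|T_j|$
for some $m_j>0$.

Let $f$ be the rank one projection onto an eigenvector of $|T_j|$ with
eigenvalue $\lambda>0$. Then $x=\lambda^{-1}f$ satisfies $xTx=\pm x$ and
$\omega(x)=m_j$. So $m_j$ is an integer by Lemma \ref{integer}. Summing
over $j$ gives (\ref{omega}).
\end{proof}

\paragraph{The proof of Theorem \ref{main}.}
Put $K_0=z_0K$ and define a normal representation $R$ of $\mathfrak{B}$
by
\[
\HH=\big(K_0\otimes\ell^2(\mathbb{N})\big)\oplus
\bigoplus_{j\geq1}V_j^{\oplus m_j},\qquad
R(b)=\big(b|_{K_0}\otimes I\big)\oplus\bigoplus_{j\geq1}b_j^{\oplus m_j}.
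\]
Put $A=R(T)$ and $\rho(t)=R(\tau(t))$. The representation $\rho$ is
continuous because $\tau$ is continuous and $R$ is normal. Formula
(\ref{omega}) with $b=I$ shows that $A$ is of trace class and that
$\delta=1-\Tr|A|=\|z_0\xi\|^2\geq0$.

We check conditions (1)--(4). On each copy of $V_j$ the operators $A$ and
$\rho(\Gamma)$ generate $\mathcal{B}(V_j)$, and $A$ is nonzero and of one
sign. On $K_0\otimes\ell^2(\mathbb{N})$ we have $A=0$. Therefore
\[
\HH_+=\bigoplus_{j:\,T_j\geq0}V_j^{\oplus m_j},\qquad
\HH_-=\bigoplus_{j:\,T_j\leq0}V_j^{\oplus m_j},\qquad
\HH_{reg}=K_0\otimes\ell^2(\mathbb{N}),
\]
which gives (3). Since $Tz_0=0$, we have
$K_0=[\mathfrak{B}z_0\xi]=[\tau(\Gamma)z_0\xi]$. So $K_0=0$ exactly when
$\delta=0$, which gives (1) and (2). If $\delta>0$, let
$\eta_1,\eta_2,\ldots$ be the standard basis of $\ell^2(\mathbb{N})$.
Then condition (4) holds with
\[
\mathfrak{e}'_{kl}=I\otimes(\,\cdot\,,\eta_l)\eta_k,\qquad
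\hat\xi=\delta^{-1/2}\,z_0\xi\otimes\eta_1 .
\]

In both cases formula (\ref{omega}) says that $\omega=\psi_1\circ R$. Let
$s\in\mathfrak{S}_n$ and $\gamma\in\Gamma^n$. Applying Lemma \ref{cycle}
with $a_i=u(\gamma_i)$, and then Proposition \ref{values}, we obtain
\begin{align*}
\varphi(s\gamma)&=\prod_{(i_1\,\ldots\,i_k)}
\omega\big(\tau(\gamma_{i_k})\,T\cdots T\,\tau(\gamma_{i_1})\big)\\
&=\prod_{(i_1\,\ldots\,i_k)}
\psi_1\big(\rho(\gamma_{i_k})\,A\cdots A\,\rho(\gamma_{i_1})\big)
=\psi_A^\rho(s\gamma).
\end{align*}
The theorem is proved.\qed

\begin{Rem}
Let $\Gamma$ be trivial, and let $\alpha_i$ and $-\beta_i$ be the
positive and negative eigenvalues of $A$, counted with multiplicity. Then
$\sum\alpha_i+\sum\beta_i\leq1$, and a cycle of length $k>1$ contributes
$\Tr(A^{k-1}|A|)=\sum\alpha_i^k+(-1)^{k-1}\sum\beta_i^k$ to (\ref{psi}).
This is Thoma's theorem.
\end{Rem}

\end{document}
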